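\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbf{R}}
\newcommand{\pd}{\partial}
\newcommand{\wh}{\widehat}
\newcommand{\jt}{\langle t\rangle}
\newcommand{\ls}{\lesssim}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\numberwithin{equation}{section}

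\begin{document}

\title[Viscous free surface flows of infinite depth]
{A short proof of global solvability for viscous free surface flows of infinite depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Saito and Shibata proved that the free surface Navier--Stokes equations with
gravity and surface tension, at infinite depth and in dimension $N\geq3$, have
global solutions for small data in a time-weighted $L_p$-$L_q$ class. Their
proof rests on semigroup decay estimates that come from a spectral analysis of
the resolvent. We prove their theorem without these estimates. The decay follows
from the energy identity at a fixed horizontal frequency, modified by one cross
term, and for $N=3$ from the heat equation for the vorticity. The only result on
the linearized system that we quote is maximal regularity with an exponential
weight. The range of exponents is also slightly enlarged.
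\end{abstract}

\maketitle

\section{Introduction}

Let $N\geq3$ and write $y=(y',y_N)\in\R^{N-1}\times\R$. A viscous incompressible
fluid fills the region $\Omega(t)=\{y_N<\eta(y',t)\}$ below the unknown surface
$\Gamma(t)=\{y_N=\eta(y',t)\}$. The height $\eta$, the velocity $v$ and the
pressure $\fq$ satisfy
\begin{equation}\label{NS}
\left\{\begin{aligned}
\pd_t\eta&=v_N-v'\cdot\nabla'\eta &&\text{on }\Gamma(t),\\
\pd_tv+(v\cdot\nabla)v&=\mu\Delta v-\nabla\fq,\quad \dv v=0 &&\text{in }\Omega(t),\\
(\mu D(v)-\fq I)\nu+c_g\eta\nu&=c_\sigma\kappa(\eta)\nu &&\text{on }\Gamma(t),\\
(\eta,v)|_{t=0}&=(\eta_0,v_0).
\end{aligned}\right.
\end{equation}
The constants $\mu,c_g,c_\sigma>0$ measure viscosity, gravity and surface
tension. Primes denote horizontal components and derivatives, $\nu$ is the upward
unit normal, and
\[
D(v)=\nabla v+(\nabla v)^{\mathsf T},\qquad
\kappa(\eta)=\dv'\frac{\nabla'\eta}{\sqrt{1+|\nabla'\eta|^2}}.
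\]

For a layer of finite depth, Beale constructed local solutions \cite{Beale81} and,
with surface tension, small global solutions \cite{Beale84}. Their decay was found
by Beale and Nishida \cite{BN85}. Guo and Tice \cite{GT13} treated the layer
without surface tension by a high order energy method. At infinite depth, with
neither gravity nor surface tension, the problem is parabolic in Lagrangian
coordinates, and global results can be found in \cite{DHMT,OS22}.

When both forces act, the surface carries weakly damped waves. Saito and Shibata
solved this case for $N=3$ in \cite{SaS24}, and for all $N\geq3$ by a simpler
iteration in \cite{SaS26}. We know of no other proof. Both papers depend on the
$L_r$-$L_s$ decay estimates of \cite{SaS16} for the linearized semigroup, which
are extracted from the explicit resolvent by a long analysis of low and high
frequencies.

Here we prove the main theorems of \cite{SaS26}, in the same solution class and
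with the same weights, without using any result of \cite{SaS16,SaS24,SaS26}.
Three observations take the place of the spectral analysis.
\begin{enumerate}[(1)]
\item At horizontal frequency $\xi$, test the momentum equation with the velocity
and with the potential flow $\nabla e^{ix'\cdot\xi+|\xi|x_N}$. The two identities
combine into a Lyapunov functional with decay rate $\min(|\xi|^2,1)$. So the
linearized flow decays in $L_2$ like the heat flow on $\R^{N-1}$.
\item No separate $L_q$ decay estimate is needed. Maximal regularity and the
Gagliardo--Nirenberg inequality transfer a time weight from the $L_2$ norm to the
whole $L_p$-$L_q$ norm. For $N\geq4$ this completes the linear theory.
\item For $N=3$ the gradients must decay faster than the solution. Horizontal
derivatives are covered by (1) and (2). The vertical derivative is controlled by
the vorticity, which solves a heat equation whose boundary value is a horizontal
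derivative of the velocity.
\end{enumerate}
Apart from textbook material, we quote only the maximal regularity theorem of
Shibata and Shimizu (Theorem \ref{thm:MR} below), which \cite{SaS26} also quotes.
It allows exponential growth, so it says nothing about decay.

Several ingredients are borrowed. The closest precedent for (1) is the work of
Tice and Zbarsky \cite{TZ}, who proved decay of the energy at a fixed frequency
for a layer of finite depth. Adding a small cross term to an energy is a standard
device for partially dissipative systems \cite{UKS84}. The damping rate $|\xi|^2$
and the vortical layer under a deep water wave are classical
\cite[\S\S348--349]{Lamb}. The solution space, the splitting of the time weight
between two factors, and the use of a damped auxiliary system are taken from
\cite{SaS26}; for the last see also \cite{Shibata20}. Passing to a solenoidal
velocity goes back to \cite{Beale84}, and we treat the nonlinearity as an
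analytic map as in \cite{PS10}.

Section \ref{sec:main} flattens the domain and states the results, and Section
\ref{sec:pre} collects standard tools. Section \ref{sec:decay} proves the $L_2$
decay, from which Section \ref{sec:lin} derives the weighted linear estimate. The
nonlinear terms are estimated in Section \ref{sec:nonl}. Sections \ref{sec:pf1}
and \ref{sec:pf2} finish the proofs.

\section{Main results}\label{sec:main}

\subsection{The transformed problem}
Let $\R^N_-=\{x_N<0\}$ and $\R_0^N=\{x_N=0\}$. A hat denotes the Fourier
transform in $x'$, with dual variable $\xi$, and $k=|\xi|$. Extend a function $h$
on $\R^{N-1}$ to $\R^N_-$ by
\[
\wh{\CE h}=e^{kx_N}\wh h\quad(N=3),\qquad
\wh{\CE h}=e^{\sqrt{1+k^2}\,x_N}\wh h\quad(N\geq4).
\]
Put $\varphi=\CE\eta$, $\Theta_t(x)=(x',x_N+\varphi(x,t))$, $u=v\circ\Theta_t$,
$\fp=\fq\circ\Theta_t$ and $z=(\eta,u)$. Under this change of variables $\pd_j$
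becomes
\[
\pd_j^\varphi=\pd_j-\frac{\pd_j\varphi}{1+\pd_N\varphi}\,\pd_N
\qquad(j=1,\dots,N,t).
\]
We define $\nabla^\varphi$, $\dv^\varphi$, $\Delta^\varphi$ and $D^\varphi$
accordingly. With $n=(-\nabla'\varphi,1)$ and
$B=I+(\nabla'\varphi,0)\otimes e_N$, set
\begin{equation}\label{FGH}
\begin{aligned}
\sF(z)&=\pd_tu-\mu\Delta u-(I+\nabla\varphi\otimes e_N)
 \big(\pd_t^\varphi u+(u\cdot\nabla^\varphi)u-\mu\Delta^\varphi u\big),\\
\sG(z)&=(u\cdot\nabla\varphi)e_N-(\pd_N\varphi)u,\\
\sH(z)&=\mu D(u)e_N-\mu BD^\varphi(u)n+c_\sigma(\kappa(\varphi)-\Delta'\varphi)e_N .
\end{aligned}
\end{equation}
One checks directly that
\begin{equation}\label{ident}
(I+\nabla\varphi\otimes e_N)\nabla^\varphi=\nabla,\quad
(1+\pd_N\varphi)\dv^\varphi u=\dv(u-\sG(z)),\quad Bn=e_N .
\end{equation}
Multiply the momentum equation by $I+\nabla\varphi\otimes e_N$ and the stress
condition by $|n|B$. Then \eqref{NS} becomes
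\begin{equation}\label{P}
\left\{\begin{aligned}
\pd_t\eta&=(u-g)_N&&\text{on }\R_0^N,\\
\pd_tu-\mu\Delta u+\nabla\fp=f,\quad\dv(u-g)&=0&&\text{in }\R_-^N,\\
(\mu D(u)-\fp I)e_N+(c_g-c_\sigma\Delta')\eta e_N&=h&&\text{on }\R^N_0,\\
z|_{t=0}&=z_0=(\eta_0,u_0),
\end{aligned}\right.
\end{equation}
with
\begin{equation}\label{NL}
(f,g,h)=\CN(z):=(\sF(z),\sG(z),\sH(z)).
\end{equation}
This is the transformed problem of \cite[Section 2.1]{SaS26}, where the nonlinear
terms are multiplied out. The terms called $\widetilde\sG$, $\sG$, $\mathsf D$
there are our $\sG$, $\dv\sG$, $-\sG_N$.

\subsection{Notation}
Throughout the paper
\begin{equation}\label{exp}
18\leq p<\infty,\qquad 2<q_1\leq\frac{20}9,\qquad N<q_2<\infty,\qquad
\frac2p+\frac2{q_1}\neq1 .
\end{equation}
We put $r=q_1/2$, $\jt=\sqrt{1+t^2}$, and
\[
(a,b)=(\tfrac13,\tfrac23)\quad(N=3),\qquad (a,b)=(\tfrac12,\tfrac12)\quad(N\geq4).
\]
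Thus $a\le b$ and $a+b=1$. Constants, including those implied by $\ls$, may
depend on $N,\mu,c_g,c_\sigma$ and the exponents.

The symbols $L_s$, $H^m_s$, $B^\sigma_{s,p}$ and $W_s^\sigma=B^\sigma_{s,s}$
denote Lebesgue, Sobolev and Besov spaces. They are taken over $\R^{N-1}$ for
heights and over $\R^N_-$ otherwise. The spaces $L_p(X)$ and $H^1_p(X)$ refer to
the time interval $(0,\infty)$, $C_b(X)$ consists of the bounded continuous
functions on $[0,\infty)$, and $H_p^{1/2}(X)=[L_p(X),H^1_p(X)]_{1/2}$. For
$1<s<\infty$ let
\begin{gather*}
X^0_s=W_s^{2-1/s}\times L_s,\qquad X_s^1=W_s^{3-1/s}\times H_s^2,\qquad
I_s=B_{s,p}^{3-1/p-1/s}\times B_{s,p}^{2-2/p},\\
\bE_s=H_p^1(X_s^0)\cap L_p(X_s^1),\qquad \bU_s=H^1_p(L_s)\cap L_p(H_s^2),\\
\bA_s=H^1_p(H^1_s)\cap L_p(H^2_s),\qquad \bH_s=H_p^{1/2}(L_s)\cap L_p(H_s^1).
\end{gather*}
The solution space $K$ is the Banach space of pairs $z=(\eta,u)$ with finite norm
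\begin{multline}\label{K}
\|z\|_K=\sum_{q\in\{q_1,q_2\}}\Big(\|\jt^az\|_{\bE_q}
+\|\jt^b\nabla\varphi\|_{\bA_q}+\|\jt^b\nabla u\|_{L_p(H^1_q)}\Big)\\
+\|\jt^a\pd_t\varphi\|_{L_\infty(H_2^1)},
\end{multline}
where $\varphi=\CE\eta$ and \emph{the last term is present only for $N=3$}.

\subsection{Global solvability for the transformed problem}

\begin{thm}\label{thm:main}
Let $N\geq3$ and assume \eqref{exp}. There are $r_0,\varepsilon_0>0$ with the
following property. Suppose that
$\varepsilon:=\|z_0\|_{I_r}+\|z_0\|_{I_{q_2}}\leq\varepsilon_0$ and
\begin{equation}\label{comp}
\dv(u_0-\sG(z_0))=0\ \text{ in }\R^N_-,\qquad
(\mu D(u_0)e_N-\sH(z_0))'=0\ \text{ on }\R_0^N .
\end{equation}
Then \eqref{P}--\eqref{NL} has exactly one solution $z\in K$ with
$\|z\|_K\leq r_0$, with a pressure such that $\nabla\fp\in L_p(L_{q_2})$. It
satisfies $\|z\|_K\ls\varepsilon$ and $|\nabla\varphi|\leq1/2$.
\end{thm}

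\begin{rmk}
This contains \cite[Theorem 2.1]{SaS26}, which is proved for $p\geq31$ and
$2<q_1\leq20/9$, with the further restriction $q_2\leq6$ when $N=3$. Our $K$ is
the space $K^N_{p,q_1,q_2}$ of that paper with an equivalent norm. As in the
proof given there, $r_0$ and $\varepsilon_0$ depend on the exponents.
\end{rmk}

\subsection{Global solvability for the original problem}
On $\Omega(t)$ we take $B^{2-2/p}_{s,p}=(L_s,H_s^2)_{1-1/p,p}$. The next two
theorems contain \cite[Theorems 2.4 and 2.5]{SaS26}, where $2/p+N/q_2<1$ is
assumed.

\begin{thm}\label{thm:orig}
Assume \eqref{exp} and $1/p+N/q_2<1$. Suppose that $\dv v_0=0$ in $\Omega(0)$,
that $D(v_0)\nu$ is parallel to $\nu$ on $\Gamma(0)$, and that
\[
\sum_{s\in\{r,q_2\}}\Big(\|\eta_0\|_{B_{s,p}^{3-1/p-1/s}}
+\|v_0\|_{B_{s,p}^{2-2/p}(\Omega(0))}\Big)
\]
is sufficiently small. Then $\Theta_0:\R^N_-\to\Omega(0)$ is a $C^2$
diffeomorphism, and Theorem \ref{thm:main} applies to
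$z_0=(\eta_0,v_0\circ\Theta_0)$. For the resulting solution, each
$\Theta_t:\R^N_-\to\Omega(t)$ is a $C^2$ diffeomorphism, and
$(x,t)\mapsto(\Theta_t(x),t)$ is a $C^1$ diffeomorphism of
$\R^N_-\times(0,\infty)$ onto $\bigcup_{t>0}\Omega(t)\times\{t\}$. Hence $\eta$,
$v=u\circ\Theta_t^{-1}$ and $\fq=\fp\circ\Theta_t^{-1}$ solve \eqref{NS} for all
time.
\end{thm}

\begin{thm}\label{thm:rate}
This solution satisfies, for $q\in\{q_1,q_2\}$ and $t\geq0$,
\[
\|\eta(t)\|_{B_{q,p}^{3-1/p-1/q}}+\|v(t)\|_{B_{q,p}^{2-2/p}(\Omega(t))}\ls\jt^{-a}.
\]
\end{thm}

\section{Preliminaries}\label{sec:pre}

\subsection{Embeddings}
The following facts are classical. See \cite{AF03,PS16,Triebel78} for (1)--(3)
and \cite{Nitsche81} for (4).

\begin{lem}\label{lem:emb}
Let $1<s<\infty$.
\begin{enumerate}[$(1)$]
\item $H^1_p(X)\subset C_b(X)$, $\bE_s\subset C_b(I_s)$ and
$\bU_s\subset C_b(H_s^1)$, and $\nabla:\bU_s\to\bH_s$ is bounded. There is an
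operator $z_0\mapsto z_*$, independent of $s$ and bounded from $I_s$ to $\bE_s$,
such that $z_*(0)=z_0$ and $z_*(t)=0$ for $t\geq1$.
\item If $1<s_0<s<s_1<\infty$, then $\bE_{s_0}\cap\bE_{s_1}\subset\bE_s$ and
$\bU_{s_0}\cap\bU_{s_1}\subset\bU_s$.
\item \textup{(Gagliardo--Nirenberg)} For $s\geq2$ and $\epsilon>0$,
\[
\|z\|_{X_s^0}\leq\epsilon\|z\|_{X_s^1}+C_\epsilon\|z\|_{L_2},\qquad
\|f\|_{L_s}\leq\epsilon\|f\|_{H_s^2}+C_\epsilon\|f\|_{L_2}.
\]
For $1<s_0\leq s$ we have $\|f\|_{L_s}\ls\|f\|_{L_{s_0}}+\|\nabla f\|_{L_s}$. If
$s>N$, the same bound holds for $\|f\|_{L_\infty}$.
\item \textup{(Korn)} $\|\nabla u\|_{L_2}\ls\|D(u)\|_{L_2}$ for
$u\in H^1_2(\R^N_-)^N$.
\end{enumerate}
\end{lem}

In (1) one may take
$z_*=\chi(t)(e^{-t(1-\Delta')^{1/2}}\eta_0,e^{t\Delta}\tilde u_0)$, where $\chi$
is a cutoff and $\tilde u_0$ is a higher order reflection of $u_0$. Statement (4)
follows from the usual Korn inequality by dilation.

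\subsection{The extension operator}
We use the classical bound for Poisson integrals \cite{Stein70,Triebel78}: for
$m=1,2,3$ and $1<s<\infty$,
\begin{equation}\label{ext}
\|\nabla\CE h\|_{H_s^{m-1}}\ls\|h\|_{W_s^{m-1/s}},\qquad\text{and}\qquad
\|\CE h\|_{H_s^{m}}\ls\|h\|_{W_s^{m-1/s}}\ \text{ if }N\geq4 .
\end{equation}
In particular $\|\jt^\delta\nabla\varphi\|_{\bA_s}\ls\|\jt^\delta z\|_{\bE_s}$.
So for $N\geq4$ the first term in \eqref{K} dominates the others.

\begin{lem}\label{lem:ext}
Let $N=3$, $2\leq s<\infty$ and $m\in\{0,1\}$. Then
\begin{gather}
\|\nabla\CE(f|_{\R^N_0})\|_{H_s^m}\ls\|\nabla f\|_{H^m_s},\qquad
\|\nabla^2\CE h\|_{H^1_s}\ls\|\nabla'h\|_{W_s^{2-1/s}},\label{ext2}\\
\|\nabla\CE h\|_{L_s}\ls\|k^{2-3/s}\wh h\|_{L_2}.\label{ext3}
\end{gather}
\end{lem}

\begin{proof}
By \eqref{ext} and the trace theorem,
$\|\nabla\CE(f|_{\R^N_0})\|_{L_s}\ls\|f\|_{L_s}+\|\nabla f\|_{L_s}$. Harmonic
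extension commutes with dilations, so the term $\|f\|_{L_s}$ can be dropped. Since
$\pd_N^2\CE=-\Delta'\CE$, every second derivative of $\CE h$ is a combination of
first derivatives of the functions $\CE\pd_jh$, $j<N$. This gives the rest of
\eqref{ext2}.

Sobolev's inequality on $\R^2$ gives
$\|\nabla\CE h(\cdot,x_N)\|_{L_s}\ls\|k^{2-2/s}e^{kx_N}\wh h\|_{L_2}$. Taking the
$L_s$ norm in $x_N$ and using Minkowski's inequality, we get \eqref{ext3}.
\end{proof}

\subsection{A convolution estimate}

\begin{lem}\label{lem:conv}
Let $\delta\geq0$ and $\delta+1/p<\alpha<1-1/p$. Then
$y(t)=\int_0^t(t-\tau)^{-\alpha}|g(\tau)|\,d\tau$ satisfies
$\|\jt^\delta y\|_{L_p}\ls\|\jt g\|_{L_p}$.
\end{lem}

\begin{proof}
Let $1/p'=1-1/p$, so that $\alpha p'<1$. For $t\leq1$, H\"older's inequality
gives $y(t)\ls\|g\|_{L_p}$. For $t\geq1$, splitting the integral at $t/2$ gives
\[
y(t)\ls t^{-\alpha}\|g\|_{L_1}+t^{-1}t^{1/p'-\alpha}\|\jt g\|_{L_p}
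\ls t^{-\alpha}\|\jt g\|_{L_p}.
\]
Finally, $\jt^{\delta-\alpha}\in L_p$.
\end{proof}

\section{Decay in $L_2$}\label{sec:decay}

Let $w=(\zeta,v)$ solve the following system with source $S=(d,f)$:
\begin{equation}\label{W}
\left\{\begin{aligned}
\pd_t\zeta-v_N&=d&&\text{on }\R^N_0,\\
\pd_tv-\mu\Delta v+\nabla\fp=f,\quad\dv v&=0&&\text{in }\R^N_-,\\
(\mu D(v)-\fp I)e_N+(c_g-c_\sigma\Delta')\zeta e_N&=0&&\text{on }\R^N_0,\\
w|_{t=0}&=0.
\end{aligned}\right.
\end{equation}
In this section we assume that $S\in L_p(X^1_r\cap X_2^1)$ and that $w\in\bE_2$
on bounded time intervals.

\subsection{The energy at a fixed frequency}
Fix $\xi\neq0$. Let $\|\cdot\|$ and $(\cdot,\cdot)$ be the norm and the inner
product of $L_2(-\infty,0)$ in the variable $x_N$. On transformed functions,
$\nabla$ means $(i\xi,\pd_N)$. Put
\[
m=c_g+c_\sigma k^2,\quad\rho=\min(k^2,1),\quad
Y^2=\|\wh v\|^2+m|\wh\zeta|^2,\quad\Phi^2=\|\wh f\|^2+m|\wh d|^2 .
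\]
The potential flow $\psi_0=(i\xi/k,1)e^{kx_N}$ is solenoidal, with
$\|\psi_0\|^2=1/k$ and $\|D(\psi_0)\|^2=8k$. For any solenoidal field $u\in H^1_2$,
an integration by parts gives
\begin{equation}\label{trace}
\wh u_N|_{x_N=0}=k(\wh u,\psi_0),\qquad\text{so that}\qquad
\big|\wh u_N|_{x_N=0}\big|\leq k^{1/2}\|\wh u\| .
\end{equation}

\begin{lem}\label{lem:lyap}
There is $c\in(0,\mu/2]$ such that, for almost every $\xi$ and all $t>0$,
\[
Y(t)\ls\int_0^te^{-c\rho(t-\tau)}\Phi(\tau)\,d\tau .
\]
\end{lem}

\begin{proof}
Both $\nabla\fp$ and the boundary value of $\fp$ are in $L_2$, so
$\wh\fp\in H^1_2(-\infty,0)$ for almost every $\xi$ and $t$. Pairing the momentum
equation with $\psi\in H^1_2(-\infty,0)^N$ such that $\dv\psi=0$, we obtain
\begin{equation}\label{weak}
(\pd_t\wh v,\psi)+\frac\mu2(D(\wh v),D(\psi))+m\wh\zeta\,\overline{\psi_N(0)}
=(\wh f,\psi).
\end{equation}
The choice $\psi=\wh v$ and the first equation of \eqref{W} give
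\begin{equation}\label{en1}
\pd_tY^2+\mu\|D(\wh v)\|^2\leq2Y\Phi .
\end{equation}
Next let $P=(\wh v,\psi_0)$, so that $|P|\leq k^{-1/2}\|\wh v\|$. The choice
$\psi=\psi_0$ and \eqref{trace} give
\[
\pd_tP+m\wh\zeta=(\wh f,\psi_0)-\frac\mu2(D(\wh v),D(\psi_0)),\qquad
\pd_t\wh\zeta=kP+\wh d .
\]
Since $k\ls m$, it follows that
\begin{equation}\label{en2}
\begin{aligned}
\pd_t\re(P\overline{\wh\zeta})
&\leq-m|\wh\zeta|^2+\|\wh v\|^2+Ck^{1/2}\|D(\wh v)\||\wh\zeta|+Ck^{-1/2}Y\Phi\\
&\leq-\frac m2|\wh\zeta|^2+\|\wh v\|^2+C\|D(\wh v)\|^2+Ck^{-1/2}Y\Phi .
\end{aligned}
\end{equation}

Define $L=Y^2+\epsilon\rho\re(P\overline{\wh\zeta})$. As $\rho k^{-1/2}\leq1$, we
have $Y^2/2\leq L\leq2Y^2$ for small $\epsilon>0$ independent of $\xi$. Korn's
inequality, applied to horizontal frequency cutoffs of $v$, gives
$\rho\|\wh v\|^2\leq k^2\|\wh v\|^2\ls\|D(\wh v)\|^2$ for almost every $\xi$. Add
$\epsilon\rho$ times \eqref{en2} to \eqref{en1}. After decreasing $\epsilon$, we
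obtain
\[
\pd_tL+\frac\epsilon2\rho Y^2\leq CY\Phi .
\]
Thus $\pd_tL+2c\rho L\leq CL^{1/2}\Phi$ for a small $c>0$. Since $L(0)=0$,
Gronwall's inequality proves the lemma.
\end{proof}

\subsection{The vorticity}
For $j<N$ let $\omega_j=\pd_Nv_j-\pd_jv_N$. The curl of the momentum equation and
the tangential stress condition give
\begin{equation}\label{vort}
(\pd_t-\mu\Delta)\omega_j=\pd_Nf_j-\pd_jf_N,\qquad
\omega_j|_{\R^N_0}=-2\pd_jv_N|_{\R^N_0},\qquad\omega_j|_{t=0}=0 .
\end{equation}

\begin{lem}\label{lem:vort}
For almost every $\xi$ and all $t>0$,
\[
\|\wh\omega_j(t)\|\ls\int_0^t\big(k+(t-\tau)^{-1/2}\big)e^{-c\rho(t-\tau)}\Phi(\tau)\,d\tau .
\]
\end{lem}

\begin{proof}
Let $\mathcal S$ and $\mathcal C$ be the sine and cosine transforms in $x_N$, with
dual variable $\lambda>0$. By \eqref{vort},
\[
\big(\pd_t+\mu(k^2+\lambda^2)\big)\mathcal S\wh\omega_j
=-\mu\lambda\,\wh\omega_j|_{x_N=0}-\lambda\,\mathcal C\wh f_j-i\xi_j\mathcal S\wh f_N .
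\]
By \eqref{vort} and \eqref{trace}, $\big|\wh\omega_j|_{x_N=0}\big|\leq2k^{3/2}Y$.
Moreover,
\[
\|\lambda e^{-\mu\lambda^2t}\|_{L_2(d\lambda)}=Ct^{-3/4},\qquad
(k+\lambda)e^{-\mu(k^2+\lambda^2)t}\ls t^{-1/2}e^{-\mu k^2t/2}.
\]
Duhamel's formula and Plancherel's theorem therefore give, with $*$ denoting
convolution over $(0,t)$,
\[
\|\wh\omega_j\|\ls k^{3/2}\big(t^{-3/4}e^{-\mu k^2t}\big)*Y
+\big(t^{-1/2}e^{-\mu k^2t/2}\big)*\Phi .
\]
Insert Lemma \ref{lem:lyap}. Since $c\rho\leq\mu k^2/2$,
\[
\big(t^{-3/4}e^{-\mu k^2t}\big)*e^{-c\rho t}
\leq e^{-c\rho t}\int_0^\infty\tau^{-3/4}e^{-\mu k^2\tau/2}\,d\tau
\ls k^{-1/2}e^{-c\rho t},
\]
and the lemma follows.
\end{proof}

\subsection{Summation over frequencies}

\begin{prp}\label{prp:L2}
Let $M=\|\jt S\|_{L_p(X^1_r\cap X^1_2)}$. Then $\|\jt^aw\|_{L_p(L_2)}\ls M$. If
$N=3$, then also
\[
\|\jt^b(\nabla'\zeta,\nabla v)\|_{L_p(L_2)}+\|\jt^b\nabla\CE\zeta\|_{L_p(L_{q_1})}\ls M .
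\]
\end{prp}

\begin{proof}
Let $1/r'=1-1/r$. The inequalities of Minkowski and Hausdorff--Young, and the
embedding $H^1_r\subset L_2$ in the variable $x_N$, give
\[
\|\Phi\|_{L_{r'}(k\leq1)}\ls\|f\|_{L_2((-\infty,0),L_r(\R^{N-1}))}+\|d\|_{L_r}
\ls\|S\|_{X_r^1}.
\]
Also $\|k\Phi\|_{L_2}\ls\|S\|_{X^1_2}$. Use H\"older's inequality on $\{k\leq1\}$,
and $\rho=1$ on $\{k\geq1\}$. For $0\leq\sigma\leq1$ this yields
\begin{equation}\label{kernel}
\|k^\sigma e^{-c\rho t}\Phi(\tau)\|_{L_2(d\xi)}
\ls\jt^{-\beta-\sigma/2}\|S(\tau)\|_{X^1_r\cap X^1_2},\qquad
\beta=\frac{N-1}2\Big(\frac1r-\frac12\Big).
\end{equation}
By \eqref{exp}, $\beta\geq(N-1)/5\geq a+1/15$. So Lemma \ref{lem:lyap} and
\eqref{kernel} with $\sigma=0$ bound $\|w\|_{L_2}$ by a multiple of the
convolution of $\|S\|_{X^1_r\cap X^1_2}$ with $t^{-a-1/15}$. Lemma \ref{lem:conv}
gives the first claim.

Let $N=3$. By Lemmas \ref{lem:lyap} and \ref{lem:vort}, the norms
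$\|\nabla'w\|_{L_2}$ and $\|\omega_j\|_{L_2}$ are bounded in the same way with the
kernel $t^{-1/2}\jt^{-\beta}$, where $\frac12+\beta\geq\frac9{10}$. They control
$\nabla v$, because
\[
\pd_Nv_j=\omega_j+\pd_jv_N\quad(j<N),\qquad\pd_Nv_N=-\dv'v' .
\]
For $\|\nabla\CE\zeta\|_{L_{q_1}}$ we use \eqref{ext3} and take
$\sigma=2-3/q_1\in(0,1)$. The kernel is then $\jt^{-\beta-\sigma/2}$, with
\[
\beta+\frac\sigma2=\frac12+\frac1{2q_1}\geq\frac{29}{40}.
\]
Both kernels are at most $t^{-29/40}$. Since
$\frac23+\frac1p<\frac{29}{40}<1-\frac1p$ for $p\geq18$, Lemma \ref{lem:conv}
gives the second claim.
\end{proof}

\section{Linear theory}\label{sec:lin}

\subsection{Maximal regularity}
For $\gamma\geq0$ consider
\begin{equation}\label{L}\tag{$\mathrm L_\gamma$}
\left\{\begin{aligned}
(\pd_t+\gamma)\eta-u_N&=d&&\text{on }\R^N_0,\\
(\pd_t+\gamma)u-\mu\Delta u+\nabla\fp=f,\quad\dv u&=0&&\text{in }\R^N_-,\\
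(\mu D(u)-\fp I)e_N+(c_g-c_\sigma\Delta')\eta e_N&=h&&\text{on }\R^N_0,\\
z|_{t=0}&=z_0 .
\end{aligned}\right.
\end{equation}
The next theorem is \cite[Theorem 3.4.2]{Shibata20} for the half-space and a
solenoidal velocity, after multiplication by $e^{-\gamma t}$. The case of zero
initial data is \cite[Theorem 1.4]{SS12}.

\begin{thm}[Shibata--Shimizu, Shibata]\label{thm:MR}
Let $1<s<\infty$ and $2/p+1/s\neq1$, and let $\gamma$ be sufficiently large. Let
$z_0\in I_s$, $(d,f)\in L_p(X_s^0)$ and $h\in\bH_s$. Assume that $\dv u_0=0$ and,
if $2/p+1/s<1$, that $(\mu D(u_0)e_N-h|_{t=0})'=0$ on $\R^N_0$. Then \eqref{L} has
a unique solution $z\in\bE_s$ with $\nabla\fp\in L_p(L_s)$, and
\[
\|z\|_{\bE_s}\ls\|z_0\|_{I_s}+\|(d,f)\|_{L_p(X^0_s)}+\|h\|_{\bH_s}.
\]
\end{thm}

Multiplication by an exponential in $t$ changes the value of $\gamma$. So for
every $\gamma\geq0$ and data as above, \eqref{L} has a unique solution such that
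$e^{-\gamma't}z\in\bE_s$ for some $\gamma'$. We always mean this solution.

It does not depend on $s$. To see this, take $\gamma$ large, and let $z$ be the
difference of the solutions for two exponents $s_0<s_1$ and the same data. Extend
$z$ by zero to $t<0$, and convolve it in $(x',t)$ with a test function supported
in $t>0$. Use Young's inequality in $x'$ and the embedding
$H^1_{s_0}\subset L_{s_1}$ in $x_N$. They show that the mollified $\eta$, $u$,
$\pd_Nu$, $\nabla'\fp$ and all their $(x',t)$ derivatives lie in $L_p(L_{s_1})$.
The homogeneous equations then give the same for $\pd_N^2u_N$, $\pd_N\fp$ and
$\pd_N^2u'$, in this order. So the mollified difference belongs to $\bE_{s_1}$,
and it vanishes by uniqueness. Hence $z=0$.

From now on we fix $\gamma>0$ for which Theorem \ref{thm:MR} holds for all
$s\in\{r,2,q_1,q_2\}$.

\begin{lem}\label{lem:lift}
Let $s\in\{2,q_1,q_2\}$ and $0\leq\delta\leq1$.
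\begin{enumerate}[$(1)$]
\item The solution of \eqref{W} with $S\in L_p(X_s^0)$ satisfies
\[
\|\jt^\delta w\|_{\bE_s}\ls\|\jt^\delta S\|_{L_p(X^0_s)}+\|\jt^\delta w\|_{L_p(L_2)}.
\]
\item The solution of $(\pd_t-\mu\Delta)\theta=R\in L_p(L_s)$ with zero initial
and boundary values satisfies
\[
\|\jt^\delta\theta\|_{\bU_s}\ls\|\jt^\delta R\|_{L_p(L_s)}+\|\jt^\delta\theta\|_{L_p(L_2)}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
For $T\geq1$ let $\chi=\min(\jt^\delta,Te^{-\gamma t})$. Then $\chi w\in\bE_s$,
and $|\pd_t\chi|\ls\chi$ uniformly in $T$. The function $\chi w$ solves \eqref{L}
with source $\chi S+(\gamma\chi+\pd_t\chi)w$ and with $h=0$, $z_0=0$. By Theorem
\ref{thm:MR} and Lemma \ref{lem:emb}(3),
\[
\|\chi w\|_{\bE_s}\ls\|\chi S\|_{L_p(X^0_s)}+\epsilon\|\chi w\|_{\bE_s}
+C_\epsilon\|\chi w\|_{L_p(L_2)}.
\]
Absorb the middle term and let $T\to\infty$. This proves (1). The same argument
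proves (2), using odd reflection and the classical maximal regularity of
$\pd_t+\gamma-\mu\Delta$ on $\R^N$.
\end{proof}

\subsection{Time-weighted estimates}
For the right-hand sides of \eqref{P} we use the norm
\[
\|(f,g,h)\|_\bF=\sum_{s\in\{r,q_2\}}
\Big(\|\jt f\|_{L_p(L_s)}+\|\jt g\|_{\bU_s}+\|\jt h\|_{\bH_s}\Big).
\]
We call $(f,g,h)$ \emph{compatible} with $z_0$ if $\dv(u_0-g|_{t=0})=0$ in
$\R^N_-$ and $(\mu D(u_0)e_N-h|_{t=0})'=0$ on $\R^N_0$.

\begin{prp}\label{prp:lin}
Let $(f,g,h)$ be compatible with $z_0$, and let
\[
M=\|z_0\|_{I_r}+\|z_0\|_{I_{q_2}}+\|(f,g,h)\|_\bF<\infty .
\]
Then the linear problem \eqref{P} has a unique solution $z\in K$, and
$\|z\|_K\ls M$.
\end{prp}

\begin{proof}
\textbf{Step 1: reduction to $g=0$.}
Replace $u$ by $u-g$. This replaces $f$, $h$ and $u_0$ by
\[
f-(\pd_t-\mu\Delta)g,\qquad h-\mu D(g)e_N,\qquad u_0-g|_{t=0}.
\]
By Lemma \ref{lem:emb}(1) and (2), the new data have norm $\ls M$, and
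$\|(0,g)\|_K\ls M$. So we may assume that $g=0$. Then \eqref{P} is
$(\mathrm L_0)$ with $d=0$, and uniqueness follows from Theorem \ref{thm:MR}.

\textbf{Step 2: the damped part.}
Let $z^1$ solve \eqref{L} with the same data. Then $\|z^1\|_{\bE_s}\ls M$ for
$s\in\{r,q_2\}$. The function $\jt z^1$ solves \eqref{L} with initial value
$z_0$, boundary term $\jt h$ and source $(0,\jt f)+t\jt^{-1}z^1$. A second use of
Theorem \ref{thm:MR}, followed by Lemma \ref{lem:emb}(2), gives
\begin{equation}\label{z1}
\|\jt z^1\|_{\bE_s}\ls M\qquad(r\leq s\leq q_2).
\end{equation}

\textbf{Step 3: the remainder.}
We have $z=z^1+w$, where $w=(\zeta,v)$ solves \eqref{W} with $S=\gamma z^1$. By
\eqref{z1}, Proposition \ref{prp:L2} and Lemma \ref{lem:lift}(1),
\begin{equation}\label{za}
\|\jt^az\|_{\bE_s}\ls M\qquad(s\in\{2,q_1,q_2\}).
\end{equation}
This completes the proof for $N\geq4$. From here on $N=3$, $q\in\{q_1,q_2\}$ and
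$j<N$.

\textbf{Step 4: the velocity gradient.}
By difference quotients, $\pd_jw$ solves \eqref{W} with source $\pd_jS$, and
$\|\jt\pd_jS\|_{L_p(X_q^0)}\ls M$ by \eqref{z1}. Proposition \ref{prp:L2} and
Lemma \ref{lem:lift}(1) give
\begin{equation}\label{tan}
\|\jt^b\pd_jw\|_{\bE_q}\ls M .
\end{equation}
The function $\theta_j=\pd_Nv_j+\pd_jv_N=\omega_j+2\pd_jv_N$ vanishes on the
boundary and at $t=0$. By \eqref{vort}, now with $f=\gamma u^1$, it is a weak
solution of
\[
(\pd_t-\mu\Delta)\theta_j=\gamma(\pd_Nu^1_j-\pd_ju^1_N)+2(\pd_t-\mu\Delta)\pd_jv_N=:R .
\]
By \eqref{z1} and \eqref{tan}, $\|\jt^bR\|_{L_p(L_q)}\ls M$. Odd reflection and
uniqueness for the heat equation identify $\theta_j$ with the strong solution. So
Proposition \ref{prp:L2} and Lemma \ref{lem:lift}(2) give
$\|\jt^b\theta_j\|_{\bU_q}\ls M$. Since $\pd_Nv_j=\theta_j-\pd_jv_N$ and
$\pd_Nv_N=-\dv'v'$, we conclude from \eqref{z1} and \eqref{tan} that
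\begin{equation}\label{gradu}
\|\jt^b\nabla u\|_{L_p(H^1_q)}\ls M .
\end{equation}

\textbf{Step 5: the height.}
By Lemma \ref{lem:emb}(3) and \eqref{ext2},
\[
\|\nabla\CE\zeta\|_{H^2_q}\ls\|\nabla\CE\zeta\|_{L_{q_1}}+\|\nabla'\zeta\|_{W_q^{2-1/q}}.
\]
The two terms on the right are controlled by Proposition \ref{prp:L2} and
\eqref{tan}. The contribution of $z^1$ is controlled by \eqref{ext} and
\eqref{z1}. Hence $\|\jt^b\nabla\varphi\|_{L_p(H^2_q)}\ls M$.

Finally, $\pd_t\varphi=\CE(u_N|_{\R^N_0})$ with $u$ solenoidal. By \eqref{trace}
and Plancherel's theorem, $\|\pd_t\varphi\|_{L_2}\ls\|u\|_{L_2}$. Together with
\eqref{ext2} this gives
\[
\|\nabla\pd_t\varphi\|_{H^1_q}\ls\|\nabla u\|_{H^1_q},\qquad
\|\pd_t\varphi\|_{H^1_2}\ls\|u\|_{H^1_2}.
\]
So \eqref{gradu}, \eqref{za} with $s=2$, and the embedding
$\bU_2\subset C_b(H^1_2)$ bound the remaining terms of \eqref{K}.
\end{proof}

\section{Estimates of nonlinear terms}\label{sec:nonl}

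\begin{prp}\label{prp:nonl}
If $\delta$ is sufficiently small and $\|z\|_K,\|\tilde z\|_K\leq\delta$, then
\[
\|\CN(z)-\CN(\tilde z)\|_\bF\ls\delta\|z-\tilde z\|_K .
\]
For the components $\sG$ and $\sH$ this remains true when the last term of
\eqref{K} is omitted.
\end{prp}

\begin{proof}
Let $A=\nabla\varphi$. A product such as $A\nabla u$ will mean the product of one
component of each factor. By \eqref{FGH}, the components of $\sG$ are linear
combinations of products $Au$. Those of $\sF$ and $\sH$ are finite sums of terms
$\Psi(A)Q$, where $\Psi$ is real analytic near $0$ and $Q$ is one of
\begin{equation}\label{list}
A\pd_tu,\ \ A\nabla^2u,\ \ \nabla A\nabla u,\ \ u\nabla u,\ \ \pd_t\varphi\nabla u
\quad(\text{for }\sF);\qquad A\nabla u,\ \ A\nabla A\quad(\text{for }\sH).
\end{equation}

\textbf{Step 1: the coefficients.}
Let $s\in\{r,q_2\}$. Since $q_2>N$, elements of $H^1_{q_2}$ are pointwise
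multipliers of $L_s$ and of $H^1_s$. Also
$A\in H^1_p(H^1_{q_2})\subset C_b(H^1_{q_2})$. So multiplication by a component of
$A$ has norm $\ls\|z\|_K$ on $L_p(L_s)$, $H^1_p(L_s)$ and $L_p(H^1_s)$. By
interpolation the same holds on $\bH_s$. Summing the power series of $\Psi$, we
see that for small $\delta$ multiplication by $\Psi(A)$ is a uniformly bounded
operator on $L_p(L_s)$ and $\bH_s$ that is Lipschitz in $z$.

It therefore suffices to show that $Au$ and the products \eqref{list} are bounded
bilinear maps of $K\times K$ into the corresponding components of $\bF$.

\textbf{Step 2: the products.}
Put $\CY^m=H^m_{q_1}\cap H^m_{q_2}$ and $\CZ^m=H^m_r\cap H^m_{q_2}$. H\"older's
inequality gives $(L_{q_1}\cap L_\infty)\cdot\CY^0\subset\CZ^0$, and
$\CY^1\subset L_{q_1}\cap L_\infty$. Hence
\begin{equation}\label{prod}
\|fg\|_{\CZ^m}\ls\|f\|_{\CY^1}\|g\|_{\CY^m}\qquad(m=0,1).
\end{equation}
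By \eqref{K}, Lemma \ref{lem:emb}(1) and $a\leq b$, the following hold with norms
$\ls\|z\|_K$:
\begin{align*}
\jt^au&\in C_b(\CY^1)\cap H^1_p(\CY^0)\cap L_p(\CY^2),&
\jt^b\nabla u&\in L_p(\CY^1),\\
\jt^bA&\in C_b(\CY^1)\cap H^1_p(\CY^1)\cap L_p(\CY^2),&
\jt^a(\nabla u,\nabla A)&\in\bH_{q_1}\cap\bH_{q_2}.
\end{align*}
In each product we split the weight as $\jt=\jt^a\jt^b$.

For $A\pd_tu$, $A\nabla^2u$ and $\nabla A\nabla u$, give the weight $\jt^b$ to the
first factor. For $u\nabla u$, give it to the second. In each case the first
factor is bounded in time and the second is in $L_p$. So \eqref{prod} puts the
weighted product in $L_p(\CZ^0)$. Likewise, the Leibniz rule and \eqref{prod} show
that $\jt Au=(\jt^bA)(\jt^au)$ lies in $H^1_p(\CZ^0)\cap L_p(\CZ^2)$. This is the
bound for $\sG$.

Multiplication by $\jt^bA$ maps $L_p(\CY^1)$ to $L_p(\CZ^1)$ by \eqref{prod}.
Since $\jt^bA\in H^1_p(L_{q_1}\cap L_\infty)$, it also maps
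\[
H^\vartheta_p(L_{q_1})\to H^\vartheta_p(L_r),\qquad
H^\vartheta_p(L_{q_2})\to H^\vartheta_p(L_{q_2})
\]
for $\vartheta=0,1$, and hence for $\vartheta=1/2$. So it maps
$\bH_{q_1}\cap\bH_{q_2}$ to $\bH_r\cap\bH_{q_2}$. This handles $A\nabla u$ and
$A\nabla A$. So far the last term of \eqref{K} has not been used.

It remains to treat $\pd_t\varphi\nabla u$. If $N\geq4$, then
$\jt^b\pd_t\varphi\in L_p(\CY^1)$ by \eqref{ext}, and
$\jt^a\nabla u\in C_b(\CY^0)$, so \eqref{prod} applies. If $N=3$, Lemma
\ref{lem:emb}(3) gives
$\|\pd_t\varphi\|_{L_{q_1}\cap L_\infty}\ls\|\pd_t\varphi\|_{L_2}+\|\pd_tA\|_{L_{q_2}}$.
Therefore
\begin{align*}
\|\jt\pd_t\varphi\nabla u\|_{L_p(\CZ^0)}
\ls{}&\|\jt^a\pd_t\varphi\|_{L_\infty(L_2)}\|\jt^b\nabla u\|_{L_p(\CY^0)}\\
&+\|\jt^b\pd_tA\|_{L_p(L_{q_2})}\|\jt^a\nabla u\|_{L_\infty(\CY^0)},
\end{align*}
and each factor on the right is bounded by a multiple of the norm in $K$.
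\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:pf1}

For small $r_0$, consider the closed set
\[
\mathcal B=\{z\in K:\ \|z\|_K\leq r_0,\ z|_{t=0}=z_0\}.
\]
Since $\bA_{q_2}\subset C_b(L_\infty)$, we have $|\nabla\varphi|\leq1/2$ on
$\mathcal B$. For $z\in\mathcal B$, the function $\nabla\varphi$ is continuous in
time with values in $L_\infty$, and $u$, $\nabla u$, $\nabla^2\varphi$ are
continuous with values in $L_{q_2}$. So $\sG(z)$ and $\sH(z)$ have the initial
values $\sG(z_0)$ and $\sH(z_0)$. By \eqref{comp}, $\CN(z)$ is compatible with
$z_0$.

Let $\Lambda z$ be the solution of \eqref{P} with right-hand side $\CN(z)$. As
$\CN(0)=0$, Propositions \ref{prp:lin} and \ref{prp:nonl} give, for
$z,\tilde z\in\mathcal B$,
\begin{equation}\label{contr}
\|\Lambda z\|_K\leq C\varepsilon+Cr_0\|z\|_K,\qquad
\|\Lambda z-\Lambda\tilde z\|_K\leq Cr_0\|z-\tilde z\|_K .
\end{equation}
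Choose $r_0$ with $Cr_0\leq1/2$, and then $\varepsilon_0$ with
$C\varepsilon_0\leq r_0/2$. Then $\Lambda$ is a contraction of $\mathcal B$ into
itself.

We check that $\mathcal B$ is not empty. Let $z_*$ be the extension of $z_0$ from
Lemma \ref{lem:emb}(1). It vanishes for $t\geq1$, so all terms of \eqref{K} except
possibly the last are $\ls\varepsilon$ for $z_*$. By the final assertion of
Proposition \ref{prp:nonl}, the triple $(0,\sG(z_*),\sH(z_*))$ has $\bF$ norm
$\ls\varepsilon^2$. It is compatible with $z_0$, as above. By Proposition
\ref{prp:lin}, the corresponding solution of \eqref{P} lies in $\mathcal B$ once
$\varepsilon_0$ is small enough.

Thus $\Lambda$ has a unique fixed point $z$, and $\|z\|_K\leq2C\varepsilon$ by
\eqref{contr}. The momentum equation gives $\nabla\fp\in L_p(L_{q_2})$.
Conversely, by the uniqueness in Proposition \ref{prp:lin}, every solution with
$\|z\|_K\leq r_0$ is a fixed point of $\Lambda$. \qed

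\section{Proof of Theorems \ref{thm:orig} and \ref{thm:rate}}\label{sec:pf2}

Let $h\in B_{q_2,p}^{3-1/p-1/q_2}$. Real interpolation in \eqref{ext}, and
Sobolev's embedding with $1/p+N/q_2<1$, give
\begin{equation}\label{C2}
\|\nabla\CE h\|_{C_b^1(\R^N_-)}\ls\|\nabla\CE h\|_{B^{2-1/p}_{q_2,p}}
\ls\|h\|_{B_{q_2,p}^{3-1/p-1/q_2}}.
\end{equation}
For each $x_N$, the operator $\CE$ is convolution with a positive kernel of mass
at most $1$. So it is a contraction between spaces of bounded uniformly continuous
functions.

If the right side of \eqref{C2} is small, then $x_N+\CE h$ increases in $x_N$ with
slope at least $1/2$. Hence $x\mapsto(x',x_N+\CE h(x))$ is a $C^2$ diffeomorphism
of $\R^N_-$ onto $\{y_N<h(y')\}$. The first and second derivatives of this map and
of its inverse are bounded independently of $h$. Composition with either map is
therefore uniformly bounded on $L_s$ and $H^2_s$, and by interpolation on
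$B^{2-2/p}_{s,p}$.

\subsection{Proof of Theorem \ref{thm:orig}}
Taking $h=\eta_0$ shows that $\Theta_0$ is a $C^2$ diffeomorphism and that $z_0$
is small in $I_r\cap I_{q_2}$. The first condition in \eqref{comp} follows from
$\dv v_0=0$ and \eqref{ident}. On the boundary, $D^\varphi(u_0)n$ is parallel to
$n$, so $BD^\varphi(u_0)n$ is parallel to $e_N$. By \eqref{FGH} this is the second
condition. Thus Theorem \ref{thm:main} applies.

Since $z$ is small in $\bE_{q_2}\subset C_b(I_{q_2})$, we may take $h=\eta(t)$ for
every $t$. This gives the assertion about $\Theta_t$, and the continuity of
$\varphi$ and $\nabla\varphi$ in $(x,t)$. Moreover,
$\pd_t\eta=(u-\sG(z))_N$ on $\R^N_0$, and
$u-\sG(z)\in\bU_{q_2}\subset C_b(H^1_{q_2})$ with $q_2>N$. So $\pd_t\eta$ is
continuous in time with values in the bounded uniformly continuous functions, and
the same is true of $\pd_t\varphi=\CE\pd_t\eta$. The bijection
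$(x,t)\mapsto(\Theta_t(x),t)$ is therefore $C^1$, with Jacobian
$1+\pd_N\varphi\geq1/2$, so it is a $C^1$ diffeomorphism. Reversing the
computation of Section 2.1 gives \eqref{NS}. \qed

\subsection{Proof of Theorem \ref{thm:rate}}
Since $\jt^az\in\bE_q\subset C_b(I_q)$, we have $\|z(t)\|_{I_q}\ls\jt^{-a}$. The
uniform bound for composition with $\Theta_t^{-1}$ transfers this estimate from
$u$ to $v$. \qed

\end{document}
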